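\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{On Invariant Subspaces and Weighted Automata\\ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $k$ matrices of size $n\times n$ and a vector, the \emph{spinning} problem asks for the smallest subspace that contains the vector and is invariant under all the matrices. It is the main step in minimizing weighted automata and in decomposing representations of groups and algebras. The classic algorithm takes $O(kn^3)$ field operations. Matrix multiplication time has been known for a single matrix since 1985, but to our knowledge no truly subcubic algorithm was known even for two matrices that do not commute.

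Our first result is a Las Vegas algorithm for spinning that takes $\Ot(kn^\omega)$ operations over any field. It parallels an idea from dynamic algorithms with predictions: use fast matrix multiplication to preprocess a predicted sequence of operations, and then pay only for the prediction errors. We need no external predictor, because a random prediction has only $O(\log n)$ errors in the sense that matters for linear spans.

Our second group of results is about weighted automata with $n$ states and $k$ letters. We minimize them in $\Ot(kn^\omega)$ operations and test their equivalence in $\Ot(kn^2+n^\omega)$ operations. A smaller exponent for minimization would give a faster algorithm for matrix rank.

Our last result is a Las Vegas algorithm that, given $k$ matrices over $\F_q$, finds a proper nonzero invariant subspace or proves that there is none, in $\Ot(kn^\omega+n^2\log q)$ operations. The standard algorithm for this task, the MeatAxe, takes cubic time, and its analysis assumes access to uniformly random elements of the generated algebra. We need no such assumption.
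\end{abstract}

\tableofcontents

\section{Introduction}

Most basic problems about one $n\times n$ matrix, such as rank, inverse and characteristic polynomial, can be solved in the time $\Ot(n^\omega)$ of matrix multiplication. Much less is known about the joint action of several matrices. The following problem is the simplest of this kind.

\begin{center}\small
\begin{tabular}{@{}ll}
\multicolumn{2}{@{}l}{\textbf{Spinning}}\\[3pt]
Input: & matrices $A_1,\ldots,A_k\in\F^{n\times n}$ and a basis of a subspace $W\subseteq\F^n$.\\[3pt]
Output: & a basis of the smallest subspace $U\supseteq W$ with $A_iU\subseteq U$ for all $i$.
\end{tabular}
\end{center}

Spinning is the linear analogue of graph reachability, and the classic algorithm is a graph search. It takes an unprocessed basis vector, multiplies it by each $A_i$, and adds to the basis each result that is not yet in the span. This costs $O(kn^3)$ operations. The same search underlies Sch\"utzenberger's minimization of weighted automata~\cite{Sch61,CC80}, equivalence testing for probabilistic automata~\cite{Tze92}, and Parker's MeatAxe~\cite{Par84}. For $k=1$, Keller-Gehrig~\cite{KG85} replaced the search by repeated squaring and obtained $O(n^\omega\log n)$ operations. This leaves the following question.

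\begin{center}
\emph{Can spinning be done in matrix multiplication time when the matrices do not commute?}
\end{center}

\paragraph{Adaptivity and Predictions.}
The search performs up to $kn$ matrix-vector products. They could be batched if all the vectors were known in advance. However, the search can have depth $\Omega(n)$, and the vector to be multiplied next depends on the previous answers.

Van den Brand, Forster, Nazari and Polak~\cite{BFNP24} showed that predictions overcome this kind of obstacle in online matrix-vector multiplication and in dynamic graph problems. Their algorithms preprocess a predicted input with fast matrix multiplication, and spend further time only where the actual input deviates from it. Their data structure for matrix inverse does so on $O(\log n)$ levels with geometrically growing horizons. Both ideas have analogues in our algorithm for spinning, which is a static problem and comes with no predictions.

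\paragraph{Warm-up: Matrix Products with Predictions.}
Suppose that we will need a product $Z_1\cdots Z_b$ of matrices from a set $\cS$, where $b$ is even, and that we have a prediction $Y_1,\ldots,Y_b\in\cS$ of its factors. An \emph{error} is a position $t$ with $Z_t\ne Y_t$. We precompute the $b/2$ matrices $Y_1Y_2,\,Y_3Y_4,\ldots,Y_{b-1}Y_b$, which we call \emph{shortcuts}.

\begin{observation}\label{obs:warmup}
If there are at most $\eta$ errors, then $Z_1\cdots Z_b$ is a product of at most $b/2+\eta$ matrices, each of which is a shortcut or belongs to $\cS$.
\end{observation}

\begin{proof}
Group the factors into $b/2$ consecutive pairs, and replace each pair without an error by its shortcut. At most $\eta$ pairs are not replaced, and each of them contributes one extra factor.
\end{proof}

No prediction is close to all sequences of factors. For spinning, however, only the linear span of the products matters. If $\cS$ is a linear space and the prediction is random, then the products with $O(\log n)$ errors already span all products of length $b$. This phenomenon is called \emph{rank concentration} in polynomial identity testing~\cite{ASS13,FSS14}. Hence $O(\log n)$ shortcuts reduce the depth of the search by a constant factor, and we can repeat.

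\subsection{Our Results}

We have three groups of results, summarized in Table~\ref{tab:results}. Running times count field operations unless stated otherwise.

\paragraph{Spinning.}
Our main result answers the question above.

\begin{theorem}\label{thm:spin}
Over any field, spinning can be solved by a Las Vegas algorithm in expected time $\Ot(kn^\omega)$.
\end{theorem}

The theorem follows from a statement about matrix algebras (Theorem~\ref{thm:shortcuts}). To any generating set of a matrix algebra we can add polylogarithmically many matrices, in time $\Ot(kn^2+n^\omega)$, so that products of length $O(\log n)$ span the whole algebra.

\paragraph{Weighted Automata.}
A weighted automaton with $n$ states and $k$ letters consists of a row vector $\alpha$, matrices $A_1,\ldots,A_k\in\F^{n\times n}$, and a column vector $\beta$. It assigns to a word $w=i_1\cdots i_t$ the weight $\alpha A_w\beta$, where $A_w=A_{i_1}\cdots A_{i_t}$. Two automata are \emph{equivalent} if they agree on all words.

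\begin{theorem}\label{thm:automata}
Consider weighted automata with at most $n$ states and $k$ letters over any field.
\begin{itemize}
\item An equivalent automaton with the minimum number of states can be computed by a Las Vegas algorithm in expected time $\Ot(kn^\omega)$.
\item Equivalence can be tested in time $\Ot(kn^2+n^\omega)$. Equivalent automata are always accepted, and inequivalent ones are rejected with high probability.
\end{itemize}
\end{theorem}

The previous bound for both problems is $O(kn^3)$, see~\cite{Kie20}. There is also a randomized equivalence test that takes time $O(nm)$ for automata with $m$ transitions~\cite{KMOWW13}. It remains faster on sparse automata, but it is cubic on dense ones. For rational weights, and thus for probabilistic automata, our bound for equivalence also holds in bit operations (Corollary~\ref{cor:bits}).

\paragraph{Irreducibility Testing.}
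A tuple of matrices is \emph{irreducible} if its only common invariant subspaces are $0$ and $\F^n$. Testing irreducibility over a finite field is a basic step in computational representation theory.

\begin{theorem}\label{thm:meataxe}
There is a Las Vegas algorithm that, given $A_1,\ldots,A_k\in\F_q^{n\times n}$, either returns a proper nonzero common invariant subspace or correctly reports that none exists. Its expected time is $\Ot(kn^\omega+n^2\log q)$.
\end{theorem}

The MeatAxe, in the form of Holt and Rees~\cite{HR94} and Ivanyos and Lux~\cite{IL00}, takes $O(kn^3)$ time in addition to factoring polynomials and drawing random elements of the generated algebra. Its analysis assumes that these elements are uniform. The algebra can have dimension $n^2$, so computing a basis to sample from costs much more than the test itself, and implementations use heuristics instead. Theorem~\ref{thm:meataxe} includes the cost of all the sampling it needs.

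\begin{table}[t]
\centering\small
\caption{Summary of our results, for $k$ dense $n\times n$ matrices.}
\label{tab:results}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Previous bound & Our bound & Type\\
\midrule
Spinning & $O(kn^3)$ & $\Ot(kn^\omega)$ & Las Vegas\\
Automata minimization & $O(kn^3)$ & $\Ot(kn^\omega)$ & Las Vegas\\
Automata equivalence & $O(kn^3)$ & $\Ot(kn^2+n^\omega)$ & one-sided error\\
Irreducibility over $\F_q$ & $O(kn^3)$ + factoring + sampling & $\Ot(kn^\omega+n^2\log q)$ & Las Vegas\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Further Discussion}

\paragraph{Optimality.}
Computing the rank of a dense matrix reduces to spinning a single vector, and to minimization, already for $k=4$ (Observation~\ref{obs:lower}). So the exponent $\omega$ for these two problems cannot be lowered unless rank is easier than matrix multiplication.

\paragraph{Limitations.}
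Our algorithms are randomized, while the classic search is deterministic. The basis we return need not consist of vectors $A_wv$ for words $w$, and the equivalence test does not return a word on which the automata differ. Theorem~\ref{thm:meataxe} finds one invariant subspace, and we do not claim the same bound for a full composition series.

\subsection{Related Work}

The closest algorithmic results concern special cases of spinning. For one matrix, the bound of Keller-Gehrig~\cite{KG85} was sharpened by Neiger, Pernet and Villard~\cite{NPV24}. Neiger and Schost~\cite{NS20} extend repeated squaring to several commuting matrices, where every product can be rearranged into a product of powers.

The preprocessing of predicted operations in~\cite{BFNP24} builds on dynamic algorithms with look-ahead~\cite{SM10,BNS19}. Our approach resembles that of these papers, but uses none of their theorems.

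Rank concentration was introduced by Agrawal, Saha and Saxena~\cite{ASS13} and developed by Forbes, Saptharishi and Shpilka~\cite{FSS14} and by Forbes, Ghosh and Saxena~\cite{FGS18}, in order to construct hitting sets. Lemma~\ref{lem:errors} is a form of their results, and we prove it for completeness. Our contribution is to use it repeatedly to shorten a generating set. The outcome resembles the short generating sequences for finite groups of Babai and Szemer\'edi~\cite{BS84} and Babai~\cite{Bab91}. Their costs are polynomial in the logarithm of the group order, which can be $\Omega(n^2)$ for matrix groups.

R\'onyai~\cite{Ron90} gave the first polynomial-time algorithm for finding invariant subspaces over finite fields. Eberly and Giesbrecht~\cite{EG00} gave fast algorithms for idempotents and Wedderburn decompositions, again given random elements of the algebra. Section~\ref{sec:meataxe} uses several classic ideas from this area: passing to $e\cA e$ for an idempotent $e$, cyclic algebras as in~\cite{Ron90}, elements of the radical as in~\cite{IL00}, and Norton's irreducibility criterion~\cite{Par84}. What we add is an analysis that works with a much weaker sampler.

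\subsection{Notation}

We assume $n\ge2$ and $k\ge1$, and logarithms are binary. Let $\omega>2$ be any constant such that a bilinear algorithm multiplies $n\times n$ matrices over $\F$ in $O(n^\omega)$ operations. One can take $\omega=2.372$ over every field~\cite{DWZ23}, and a recent preprint gives every $\omega>9/4$ over the complex numbers~\cite{Ope26}. Inverses, kernels and bases of column spaces take $O(n^\omega)$ time~\cite{IMH82}. The notation $\Ot(\cdot)$ hides polylogarithmic factors. ``With high probability'' means with probability at least $1-n^{-c}$, for any chosen constant $c\ge1$. We can draw random field elements from a fixed subset of polynomial size, or from the whole field if it is finite.

Throughout, $\cA$ is the algebra generated by $A_1,\ldots,A_k$ and the identity $I$. So spinning asks for $\cA W$, the span of all $Xv$ with $X\in\cA$ and $v\in W$. For a linear space $\cS$ of matrices, $\cS^b$ is the span of all products of $b$ elements of $\cS$. If $I\in\cS$, then $\cS^b\subseteq\cS^{b+1}$.

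\section{Technical Overview}

\subsection{Spinning with Predictions (Section~\ref{sec:spin})}

It is tempting to apply Keller-Gehrig's algorithm to a random linear combination of the $A_i$. To see why this fails, take basis vectors $v_0,\ldots,v_m$ and $x_i,y_i$ for $0\le i<m$, and let
\[
A_1v_i=x_i,\qquad A_2v_i=y_i,\qquad A_1y_i=v_{i+1},\qquad A_2x_i=-v_{i+1},
\]
with all other images zero. Every linear combination $X$ of $A_1$ and $A_2$ has $X^3=0$. Yet $v_0$ generates the whole space, and reaching $v_m$ takes $2m$ steps. Using a fresh random combination in each step avoids the cancellation, but it takes $\Omega(n)$ sequential matrix-vector products again.

We use only $b=4\eta$ fresh random combinations, where $\eta=\lceil2\log n\rceil$, and treat them as a prediction. Rank concentration and Observation~\ref{obs:warmup} give
\[
\cS^{4\eta}\subseteq(\cS')^{3\eta},
\]
where $\cS'$ is spanned by $\cS$ and the $2\eta$ shortcuts. This is an inclusion between spaces of matrices, so the same short prediction serves for every block of $4\eta$ factors in an arbitrarily long product. We then draw a new prediction from $\cS'$, and so on. Each level increases the dimension of the space by only an additive $2\eta$, and it multiplies the required length by about $3/4$. After $O(\log n)$ levels the search has logarithmic depth, and each of its steps is a batch of matrix products.

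\subsection{Weighted Automata (Section~\ref{sec:automata})}

Minimization amounts to spinning twice. For equivalence, we have to decide whether the functional $X\mapsto\alpha X\beta$ vanishes on $\cA$. After adding the shortcuts, a product of $O(\log n)$ random combinations of the generators avoids any fixed proper subspace of $\cA$ with constant probability. We call such an element a \emph{weak sample}. A few weak samples decide equivalence.

\subsection{Irreducibility Testing (Section~\ref{sec:meataxe})}

A weak sample is far from uniform, so the eigenvalue statistics behind the usual MeatAxe analysis are not available. We rely only on linear and multilinear conditions. We maintain an idempotent $e\in\cA$ and a field $K\subseteq e\cA e$. If some $K$-linear element of $e\cA e$ is not a scalar plus a nilpotent, then a trilinear trace form shows that three weak samples are likely to reveal such an element. We use it to halve the dimension of $e\F^n$ over the field. If the dimension reaches one, two spins decide irreducibility. If the process stops earlier, then $e\cA e$ has enough structure to give an invariant subspace directly.

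\section{Spinning with Predictions}\label{sec:spin}

In this section we prove the following theorem and derive Theorem~\ref{thm:spin} from it. Fix
\[
\eta=\lceil2\log n\rceil,\qquad b=4\eta,\qquad \ell=12\eta.
\]

\begin{theorem}\label{thm:shortcuts}
Given $A_1,\ldots,A_k$ over any field, one can compute $O(\log^3n)$ matrices of $\cA$ in time $\Ot(kn^2+n^\omega)$ with the following property. If $\cS$ is the span of these matrices and of $I,A_1,\ldots,A_k$, then $\cS^\ell=\cA$ with high probability.
\end{theorem}

\subsection{A Random Prediction Has Few Errors}

We use the Schwartz--Zippel lemma: a nonzero polynomial of degree $d$ vanishes with probability at most $d/|\Gamma|$ when its variables are drawn independently and uniformly from a finite set $\Gamma$.

\begin{lemma}[rank concentration, cf.~\cite{ASS13,FSS14,FGS18}]\label{lem:errors}
Let $\cS=\spn\{G_1,\ldots,G_s\}\subseteq\F^{n\times n}$. Let $Y_1,\ldots,Y_b$ be linear combinations of the $G_j$, with coefficients drawn independently and uniformly from a finite set $\Gamma\subseteq\F$. With probability at least $1-bn^2/|\Gamma|$, the space $\cS^b$ is spanned by those products $Z_1\cdots Z_b$ of elements of $\cS$ in which $Z_t\ne Y_t$ for at most $\eta$ positions $t$.
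\end{lemma}

\begin{proof}
Treat the coefficients as indeterminates $x_{t,j}$, and consider the matrix
\[
\Phi=\Bigl(\sum_jx_{1,j}G_j\Bigr)\cdots\Bigl(\sum_jx_{b,j}G_j\Bigr)
\]
over the field $\F(x)$ of rational functions. A \emph{pattern} is a product of variables with at most one factor $x_{t,j}$ for each position $t$. For a pattern $\pi$, the partial derivative $\partial_\pi\Phi$ is obtained from $\Phi$ by replacing the $t$-th factor by $G_j$, for each $x_{t,j}$ in $\pi$. All these derivatives lie in the $\F(x)$-span of $\cS^b$. Those of order $b$ are the products $G_{j_1}\cdots G_{j_b}$. Hence the derivatives span a space of dimension exactly $r=\dim\cS^b\le n^2$ over $\F(x)$.

Order monomials lexicographically by their exponent vectors. This order respects multiplication, and $1$ is its least element. Call a pattern $\pi$ \emph{redundant} if
\begin{equation}\label{eq:redundant}
\partial_\pi\Phi=\sum_{\text{patterns }\sigma<\pi}c_\sigma\,\partial_\sigma\Phi
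\qquad\text{for some }c_\sigma\in\F(x),
\end{equation}
and \emph{essential} otherwise. The derivatives of the essential patterns form a basis of the span of all derivatives. So there are exactly $r$ essential patterns.

Suppose that $\pi$ is redundant and that $z$ is a variable for which $\pi z$ is a pattern. Differentiating~\eqref{eq:redundant}, which is valid in every characteristic, gives
\[
\partial_{\pi z}\Phi=\sum_{\sigma<\pi}(\partial_zc_\sigma)\,\partial_\sigma\Phi+\sum_{\sigma<\pi}c_\sigma\,\partial_z\partial_\sigma\Phi .
\]
Here $\partial_z\partial_\sigma\Phi$ equals $\partial_{\sigma z}\Phi$ if $\sigma z$ is a pattern, and is zero otherwise. Since $\sigma<\sigma z<\pi z$, the pattern $\pi z$ is redundant too. It follows that all $2^{\deg\pi}$ divisors of an essential pattern $\pi$ are essential. Therefore every essential pattern has degree at most $\log r\le\eta$.

Write the $r$ essential derivatives as the columns of an $n^2\times r$ matrix. It has a nonzero $r\times r$ minor, which is a polynomial of degree at most $br$. With probability at least $1-br/|\Gamma|$ this minor is nonzero at the random coefficients. In that case the essential derivatives evaluate to $r$ linearly independent elements of $\cS^b$, and each of them is a product with at most $\eta$ errors.
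\end{proof}

\subsection{A Hierarchy of Predictions}

\begin{proof}[Proof of Theorem~\ref{thm:shortcuts}]
Let $T=\lceil\log_{4/3}n^2\rceil$. We first assume that $\F$ has a subset $\Gamma$ of size at least $bTn^{c+2}$, where $n^{-c}$ is the desired failure probability.

\paragraph{Construction.}
Let $\cS_0=\spn\{I,A_1,\ldots,A_k\}$. For $i=0,\ldots,T-1$, draw a prediction $Y_1,\ldots,Y_b$ from the current spanning list of $\cS_i$ as in Lemma~\ref{lem:errors}. Append its shortcuts to the list, so that
\[
\cS_{i+1}=\cS_i+\spn\{Y_1Y_2,\,Y_3Y_4,\ldots,Y_{b-1}Y_b\}.
\]
Return all $2\eta T=O(\log^2n)$ shortcuts. They lie in $\cA$ regardless of the random choices.

\paragraph{Correctness.}
Each level uses fresh randomness. By a union bound, the conclusion of Lemma~\ref{lem:errors} holds on all levels with probability at least $1-n^{-c}$. Assume that it does. By Observation~\ref{obs:warmup}, a product with at most $\eta$ errors is a product of at most $3\eta$ elements of $\cS_{i+1}$. Since $I\in\cS_{i+1}$, we get
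\begin{equation}\label{eq:level}
\cS_i^{4\eta}\subseteq\cS_{i+1}^{3\eta}.
\end{equation}

The chain $\cS_0\subseteq\cS_0^2\subseteq\cdots$ grows strictly until it reaches $\cA$, so $\cS_0^{\ell_0}=\cA$ for $\ell_0=n^2$. Suppose that $\cS_i^{\ell_i}=\cA$, and let $p=\lceil\ell_i/(4\eta)\rceil$. By~\eqref{eq:level},
\[
\cA=(\cS_i^{4\eta})^p\subseteq\cS_{i+1}^{3\eta p}\subseteq\cA .
\]
So we can take $\ell_{i+1}=3\eta p\le\frac34\ell_i+3\eta$. Equivalently, $\ell_{i+1}-12\eta\le\frac34(\ell_i-12\eta)$. Hence $\ell_T-12\eta<(3/4)^Tn^2\le1$. As $\ell_T$ is an integer, we have $\ell_T\le\ell$, and thus $\cS_T^\ell=\cA$.

\paragraph{Complexity.}
We form $bT=O(\log^2n)$ linear combinations of $k+O(\log^2n)$ matrices each, and we compute $O(\log^2n)$ matrix products. This takes time $O((kn^2+n^\omega)\log^2n)$.

\paragraph{Small Fields.}
If $\F$ is too small, we run the construction over an extension $\E$ of degree $O(\log n)$, at a polylogarithmic overhead. The algebra generated over $\E$ is $\cA\otimes\E$. Fix a basis $\xi_1,\xi_2,\ldots$ of $\E$ over $\F$. Each shortcut can be written as $\sum_j\xi_jP_j$ with $P_j\in\cA$, and we return all these $O(\log^3n)$ matrices $P_j$. The resulting space $\cS\subseteq\cA$ satisfies $\cS\otimes\E\supseteq\cS_T$. So $\cS^\ell\otimes\E\supseteq\cA\otimes\E$, which implies $\cS^\ell=\cA$.
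\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Apply Theorem~\ref{thm:shortcuts}, and let $G_1,\ldots,G_s$ be the spanning list of $\cS$, where $s=k+O(\log^3n)$. Starting from $W_0=W$, compute
\[
W_{t+1}=G_1W_t+\cdots+G_sW_t\qquad\text{for }t=0,\ldots,\ell-1 .
\]
We keep a basis of each subspace, so one step takes $s$ matrix products and $s$ basis computations. The total time is $O(\ell sn^\omega)=\Ot(kn^\omega)$.

We always have $W\subseteq W_\ell=\cS^\ell W\subseteq\cA W$. We check in time $O(kn^\omega)$ whether $A_iW_\ell\subseteq W_\ell$ for all $i$. If so, then $W_\ell=\cA W$ and we return it. Otherwise we start over. The check succeeds whenever $\cS^\ell=\cA$, so the expected number of attempts is constant.
\end{proof}

The next two sections also need random elements of $\cA$. A random matrix $X\in\cA$ is a \emph{weak sample} if $\Pr[X\notin H]\ge1/4$ for every proper $\F$-subspace $H$ of $\cA$.

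\begin{lemma}\label{lem:sample}
Given an output of Theorem~\ref{thm:shortcuts} with $\cS^\ell=\cA$, one can draw independent weak samples in time $\Ot(kn^2+n^\omega)$ each. The matrices drawn lie in $\cA$ even if $\cS^\ell\ne\cA$.
\end{lemma}

\begin{proof}
Suppose first that $|\F|\ge2\ell$. Let $X$ be the product of $\ell$ independent random combinations of $G_1,\ldots,G_s$, with coefficients from a set of size $2\ell$. Let $\psi$ be a nonzero linear functional on $\cA$ that vanishes on $H$. Then $\psi(X)$ is a polynomial of degree $\ell$ in the random values, with coefficients $\psi(G_{j_1}\cdots G_{j_\ell})$. These are not all zero, because $\cS^\ell=\cA$. Hence $X\notin H$ with probability at least $1/2$.

If $\F$ is smaller, do the same over the smallest extension $\E$ with $|\E|\ge2\ell$. Write the result as $\sum_j\xi_jX_j$ with $X_j\in\cA$, where the $\xi_j$ are a basis of $\E$. With probability at least $1/2$ it lies outside $H\otimes\E$, and then some $X_j$ lies outside $H$. In that case a uniformly random $\F$-linear combination of the $X_j$ lies outside $H$ with probability at least $1/2$. We return this combination.
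\end{proof}

\section{Weighted Automata}\label{sec:automata}

In this section we prove Theorem~\ref{thm:automata} and the reduction from matrix rank.

\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:automata}]
We treat the two problems in turn.

\paragraph{Minimization.}
We follow Sch\"utzenberger's construction~\cite{Sch61}. Use Theorem~\ref{thm:spin} to compute a matrix $P$ whose columns are a basis of $\cA\beta$, and let $Q$ be a left inverse of $P$. Define
\[
\alpha'=\alpha P,\qquad A_i'=QA_iP,\qquad \beta'=Q\beta .
\]
Then $A_iP=PA_i'$ and $\beta=P\beta'$, so $A_w\beta=PA'_w\beta'$ for every word $w$. Hence the new automaton is equivalent to the old one, and the vectors $A'_w\beta'$ span its state space.

Next, apply Theorem~\ref{thm:spin} to the transposed matrices. This gives a matrix $R$ whose rows are a basis of the span of all $\alpha'A'_w$. Let $r$ be the number of its rows and let $R^+$ be a right inverse. Define
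\[
\alpha''=\alpha'R^+,\qquad A_i''=RA_i'R^+,\qquad \beta''=R\beta'.
\]
By the same argument, this automaton is equivalent to the previous one, and the row vectors $\alpha''A''_w$ span $\F^r$. The column vectors $A''_w\beta''=RA'_w\beta'$ span $\F^r$ as well, because $R$ has full row rank.

Consider the Hankel matrix, whose rows and columns are indexed by words and whose $(u,w)$ entry is the weight of $uw$. We have just shown that it has rank $r$. Any equivalent automaton with $r'$ states factors this matrix through $\F^{r'}$, so $r'\ge r$. Thus our automaton is minimal. We used two spins and $O(k)$ matrix products.

\paragraph{Equivalence.}
Take the direct sum of the two automata, with the initial vector of the second one negated. The result $(\alpha,A_1,\ldots,A_k,\beta)$ has at most $2n$ states and computes the difference of the weights. The automata are equivalent if and only if the subspace $H=\{X\in\cA\mid\alpha X\beta=0\}$ is all of $\cA$. We draw $O(\log n)$ matrices by Lemma~\ref{lem:sample}, and accept if all of them lie in $H$.
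\end{proof}

\begin{corollary}\label{cor:bits}
Consider two automata with at most $n$ states and rational weights, given as dense matrices of total bit length $N$. Their equivalence can be tested with high probability in $\Ot(N+n^\omega)$ bit operations, where $\omega$ is the exponent over $\mathbb{Q}$.
\end{corollary}

\begin{proof}
Let $D\le2^N$ be the product of all denominators. In the difference automaton, the vectors $A_w\beta$ with $|w|<2n$ span $\cA\beta$. So if the automata are inequivalent, some such word has nonzero weight. Multiplying this weight by $D^{2n+1}$ gives a nonzero integer with $O(nN)$ bits. With high probability, a random prime $p$ with $\Theta(\log N)$ bits divides neither this integer, nor $D$, nor a denominator of the fixed bilinear multiplication algorithm. Reduction modulo such a prime preserves the answer, and we apply Theorem~\ref{thm:automata} over $\F_p$.
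\end{proof}

\subsection{Lower Bounds}

\begin{observation}\label{obs:lower}
Computing the rank of $M\in\F^{n\times n}$ reduces in time $O(n^2)$ to spinning one vector under four matrices of size $3n$. It also reduces to minimizing an automaton with $3n$ states and four letters.
\end{observation}

\begin{proof}
Let $C$ be the cyclic shift on $\F^n$, and let $v$ be the first unit vector. Let the four matrices map $(x,y,z)\in(\F^n)^3$ to $(Cx,0,0)$, $(0,Mx,0)$, $(0,0,y)$ and $(0,0,Cz)$, respectively. Let $\beta=(v,0,v)$ and $\alpha=\beta^\top$. Then $\cA\beta=\F^n\oplus M\F^n\oplus\F^n$, and $\alpha\cA$ contains all row vectors. So both $\dim\cA\beta$ and the rank of the Hankel matrix equal $2n+\rank M$.
\end{proof}

\section{Irreducibility Testing}\label{sec:meataxe}

In this section we prove Theorem~\ref{thm:meataxe}. Let $\F=\F_q$ and $V=\F^n$. We call a computation \emph{fast} if its expected time is $\Ot(kn^\omega+n^2\log q)$.

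We use the following known algorithms. The Frobenius normal form of an $m\times m$ matrix, with a transformation matrix, takes $\Ot(m^\omega)$ operations over any field~\cite{Sto01}. So do the characteristic polynomial and the evaluation of a polynomial of degree at most $m$ at the matrix~\cite{Gie95}. A polynomial of degree $m$ over a finite field $K$ can be factored in expected $\Ot(m^2+m\log|K|)$ operations in $K$~\cite{GS92}. Multiplication, division, extended gcd and evaluation at $m$ points of such polynomials take $\Ot(m)$ operations~\cite{GG13}.

We also use three classic theorems, see~\cite{RR00,Pie82}.
\begin{itemize}
\item \emph{Burnside.} Over an algebraically closed field, an irreducible matrix algebra with identity is the full matrix algebra.
\item \emph{Levitzki.} In a multiplicative semigroup of nilpotent $m\times m$ matrices, every product of $m$ elements is zero.
\item \emph{Cyclic algebras over finite fields.} Let $K/L$ be an extension of finite fields of degree $m$, with Galois group generated by $\sigma$. An algebra $\bigoplus_{i<m}Ku^i$ with $u^m\in L\setminus\{0\}$ and $ua=\sigma(a)u$ for all $a\in K$ is isomorphic to $L^{m\times m}$ as an $L$-algebra.
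\end{itemize}

\subsection{Frames}

A \emph{frame} consists of a nonzero idempotent $e\in\cA$ and a field $K$ with $\F e\subseteq K\subseteq e\cA e$. Given a frame, we write
\[
\cB=e\cA e,\qquad \delta=[K:\F],\qquad \mu=\dim_KeV ,
\]
so that $\delta\mu\le n$. We identify the elements of $\cB$ with their restrictions to $eV$. The words ``singular'' and ``invertible'' refer to these restrictions.

We store a generator $\theta$ of $K$ over $\F$, and a basis of $eV$ in which $\theta$ consists of $\mu$ equal companion blocks. This identifies $eV$ with $K^\mu$. An operation in $K$ costs $\Ot(\delta)$ operations in $\F$. Hence the algorithms listed above are fast for $\mu\times\mu$ matrices and for polynomials of degree $\mu$ over $K$.

Frames are useful because of the following fact.

\begin{observation}\label{obs:lift}
If $U\subseteq eV$ is a nonzero subspace with $\cB U\ne eV$, then $\cA U$ is a proper nonzero invariant subspace of $V$.
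\end{observation}

\begin{proof}
We have $U\subseteq\cA U$ and $e\cA U=e\cA eU=\cB U\ne eV$.
\end{proof}

Let $\varphi:K^\mu\to K^\mu$ raise each coordinate to the $q$-th power. A map $M\varphi^j$ with $M\in K^{\mu\times\mu}$ is called \emph{homogeneous of degree $j$}. Degrees are taken modulo $\delta$, and they add under composition. Let $\cB_j$ be the space of elements of $\cB$ that are homogeneous of degree $j$. In particular, $\cB_0$ is a $K$-subalgebra of $K^{\mu\times\mu}$.

\begin{lemma}\label{lem:grading}
Every $Y\in\cB$ can be written uniquely as $\sum_{j=0}^{\delta-1}M_j\varphi^j$, and each component $M_j\varphi^j$ lies in $\cB$. Computing all the matrices $M_j$ from $Y$ is fast.
\end{lemma}

\begin{proof}
View $Y$ as a $\mu\times\mu$ array of $\F$-linear maps $\psi:K\to K$. Let $\theta_0^*,\ldots,\theta_{\delta-1}^*$ be the basis dual to $1,\theta,\ldots,\theta^{\delta-1}$ under the trace form of $K/\F$. Then
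\[
\psi(z)=\sum_i\psi(\theta_i^*)\Tr(\theta^iz)=\sum_jg_\psi\bigl(\theta^{q^j}\bigr)\,z^{q^j},
\qquad\text{where }g_\psi(x)=\sum_i\psi(\theta^*_i)\,x^i .
\]
This gives the decomposition. The dual basis takes one matrix inversion, and all the $g_\psi$ are then obtained from one matrix product. The points $\theta^{q^j}$ take time $\Ot(\delta^2\log q)$. Evaluating the $\mu^2$ polynomials at these $\delta$ points takes time $\Ot(\mu^2\delta^2)$.

The $\F$-linear maps on $eV$ form a $K$-vector space under multiplication from the left. On this space the operator $Y\mapsto Y\theta$ is $K$-linear, and it multiplies homogeneous maps of degree $j$ by $\theta^{q^j}$. These $\delta$ eigenvalues are distinct, so the decomposition is unique. The $K$-subspace $\cB$ is invariant under the operator, so it contains the components of each of its elements.
\end{proof}

Taking the component of degree $j$ of $eXe$ is an $\F$-linear map from $\cA$ onto $\cB_j$. So a weak sample $X$ gives an element of $\cB_j$ that avoids any fixed proper $\F$-subspace with probability at least $1/4$. We call it a \emph{sample from $\cB_j$}.

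\subsection{Refining a Frame}

An element $Z\in\cB_0$ is \emph{flat} if its characteristic polynomial over $K$ is $(x-\lambda)^\mu$ for some $\lambda\in K$. A frame is \emph{final} if every element of $\cB_0$ is flat.

\begin{lemma}\label{lem:nonflat}
If a frame is not final, then a fast computation with three independent weak samples finds a non-flat element of $\cB_0$ with probability at least $1/64$.
\end{lemma}

\begin{proof}
Draw samples $Z_1,Z_2,Z_3$ from $\cB_0$ and test whether they are flat. If all of them are, let $N_i=Z_i-\lambda_i$ be their nilpotent parts, and test $N_1N_2N_3$ and $N_2N_1N_3$.

For the analysis, put the matrices of $\cB_0$ into simultaneous block triangular form with irreducible diagonal blocks, over the algebraic closure of $K$.

Suppose first that all blocks have size one. The diagonal entries are then linear functions on $\cB_0$. If they were all the same function, each $Z\in\cB_0$ would have a single eigenvalue. This eigenvalue would lie in $K$, because $K$ is perfect, and the frame would be final. So two of the functions differ. With probability at least $1/4$ they differ on $Z_1$, and then $Z_1$ is not flat.

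Now suppose that some diagonal block $\rho$ has size at least two. By Burnside's theorem, $\rho(\cB_0)$ spans a full matrix algebra. Hence the trilinear form
\[
\tau(Z_1,Z_2,Z_3)=\tr\rho\bigl((Z_1Z_2-Z_2Z_1)Z_3\bigr)
\]
is not identically zero on $\cB_0$. Fix the three samples one at a time. Each of them has to avoid one proper subspace to keep the form nonzero, so $\tau(Z_1,Z_2,Z_3)\ne0$ with probability at least $4^{-3}$. Assume this, and assume that all the $Z_i$ are flat. Adding scalars to the arguments does not change $\tau$, because commutators have trace zero. Thus $\tr\rho(N_1N_2N_3)\ne\tr\rho(N_2N_1N_3)$, and one of the two products has a nonzero eigenvalue. That product is also singular, so it is not flat.
\end{proof}

\begin{lemma}\label{lem:refine}
Given a frame and a non-flat $Z\in\cB_0$, a fast computation produces a frame $(e',K')$ with $\dim_{K'}e'V\le\mu/2$.
\end{lemma}

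\begin{proof}
Factor the characteristic polynomial $\chi\in K[x]$ of $Z$. Let $g$ be an irreducible factor of least multiplicity $\nu$. Since $\chi$ is not a power of a linear polynomial, $\nu\le\mu/2$.

By the Chinese remainder theorem, $K[x]/(g^\nu)$ is a direct factor of the ring $K[x]/(\chi)$. Let $\varepsilon$ be the identity of this factor. Since $g$ is separable, Newton iteration starting from $x$ finds a root $\zeta$ of $g$ in this factor. It takes $O(\log\mu)$ steps of $\Ot(\mu^2)$ operations in $K$ each. Set
\[
e'=\varepsilon(Z),\qquad K'=e'K[\zeta(Z)] .
\]
Then $e'\in\cB_0\subseteq\cA$ is an idempotent, and $K'\subseteq e'\cA e'$ is a field isomorphic to $K[x]/(g)$. The space $e'V$ is the kernel of $g(Z)^\nu$ in $eV$. It has dimension $\nu\deg g$ over $K$, and hence dimension $\nu$ over $K'$.

A uniformly random element of $K'$ generates $K'$ over $\F$ with probability at least $1/2$, and we get its matrix by evaluating one polynomial at $Z$. Its Frobenius normal form on $e'V$ over $\F$ shows whether it is a generator. If it is, the same computation gives the basis that we have to store.
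\end{proof}

\subsection{Splitting with a Final Frame}

\begin{lemma}\label{lem:singular}
In a final frame, if $u\in\cB$ is homogeneous, nonzero and singular, then $\cA uV$ is a proper nonzero invariant subspace.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of singular homogeneous elements of $\cB$. For $y\in\mathcal N$, the power $y^\delta\in\cB_0$ is flat and singular, so $y$ is nilpotent. The set $\mathcal N$ is closed under multiplication by homogeneous elements of $\cB$. In particular, it is a semigroup, and by Levitzki's theorem all long products in it vanish. So the sum of the images of its elements is a proper subspace of $eV$. By Lemma~\ref{lem:grading}, this subspace contains $\cB uV$. Now apply Observation~\ref{obs:lift}.
\end{proof}

\begin{lemma}\label{lem:split}
Given a final frame with $\mu\ge2$, a fast computation with $O(\log n)$ independent weak samples finds a proper nonzero invariant subspace with probability at least $1/4$.
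\end{lemma}

\begin{proof}
Decompose $eXe$ by Lemma~\ref{lem:grading} for each sample $X$. With probability at least $2/3$, we see a nonzero element of every nonzero $\cB_j$, and we see an element of $\cB_0\setminus K$ if there is one. Assume that this happens.

\paragraph{Singular Elements.}
If we see some $Z\in\cB_0\setminus K$, then it is flat with some eigenvalue $\lambda$, and Lemma~\ref{lem:singular} applies to $Z-\lambda$. So assume that $\cB_0=K$. Let $d$ be the least number in $\{1,\ldots,\delta\}$ with $\cB_d\ne0$, where $\cB_\delta=\cB_0$. Take a nonzero $u\in\cB_d$. If $u$ is singular, Lemma~\ref{lem:singular} applies again. So assume that $u$ is invertible.

\paragraph{The Structure of $\cB$.}
The inverse of $u$ is a polynomial in $u$, so it lies in $\cB$. Therefore $\cB_ju^{-i}=\cB_{j-id}$ for all $i$ and $j$. By the minimality of $d$, each $j\in\{1,\ldots,\delta\}$ with $\cB_j\ne0$ is a multiple of $d$. In particular, $m=\delta/d$ is an integer, and
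\[
\cB=K\oplus Ku\oplus\cdots\oplus Ku^{m-1}.
\]
We have $ua=a^{q^d}u$ for all $a\in K$. The element $u^m\in K$ commutes with $u$, so it lies in the subfield $L\subseteq K$ of order $q^d$. Thus $\cB$ is a cyclic algebra, and $\cB\cong L^{m\times m}$. Since $eV$ has dimension $m\mu$ over $L$, it is a direct sum of $\mu$ copies of the simple $\cB$-module. So the algebra $\mathcal E$ of maps on $eV$ that commute with $\cB$ is isomorphic to $L^{\mu\times\mu}$.

\paragraph{A Random Endomorphism.}
Draw $M\in K^{\mu\times\mu}$ uniformly, and compute
\[
\Theta=\sum_{i=0}^{m-1}u^iMu^{-i}.
\]
This takes $O(\log n)$ matrix products, since the sum $\Theta_r$ of the first $r$ terms satisfies $\Theta_{r+r'}=\Theta_r+u^r\Theta_{r'}u^{-r}$. The map $\Theta$ is $K$-linear. It commutes with $u$, because $u^m\in K$ commutes with $M$. So $\Theta\in\mathcal E$. The additive map $M\mapsto\Theta$ is onto $\mathcal E$: if $a\in K$ has trace $1$ over $L$ and $\Theta'\in\mathcal E$, then $a\Theta'$ is mapped to $\Theta'$. Hence $\Theta$ is uniform in $\mathcal E\cong L^{\mu\times\mu}$.

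There are at least $|L|^{\mu-1}$ lines through the origin in $L^\mu$. A uniform matrix maps each of them into itself with probability $|L|^{1-\mu}$, and these events are pairwise independent. So the number of such lines has mean $\kappa\ge1$ and second moment at most $\kappa^2+\kappa$. By the Cauchy--Schwarz inequality it is positive with probability at least $\kappa/(\kappa+1)\ge1/2$. The matrix is scalar with probability $|L|^{1-\mu^2}\le1/8$.

Therefore, with probability at least $3/8$, the map $\Theta$ is not scalar and has an eigenvalue $\lambda\in L$. We find $\lambda$ by factoring the characteristic polynomial of $\Theta$ over $K$ and testing its roots for $\lambda^{q^d}=\lambda$. The kernel $U$ of $\Theta-\lambda$ is a proper nonzero $\cB$-invariant subspace of $eV$, so Observation~\ref{obs:lift} applies.

In every case we finish with one call to Theorem~\ref{thm:spin}. The success probability is at least $\frac23\cdot\frac38=\frac14$.
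\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:meataxe}]
Apply Theorem~\ref{thm:shortcuts}, and draw all samples by Lemma~\ref{lem:sample}. Start with the frame $(I,\F I)$. Run the test of Lemma~\ref{lem:nonflat} up to $\Theta(\log n)$ times. If it finds a non-flat element, refine the frame by Lemma~\ref{lem:refine} and repeat. Otherwise stop. There are at most $\log n$ refinements. The pair $(e,K)$ at which we stop is always a valid frame, and it is final with high probability.

\paragraph{Case $\mu\ge2$.}
Run the algorithm of Lemma~\ref{lem:split}. Any subspace it produces comes from spinning, so it is invariant. We return it if it is proper and nonzero. If it is not, or if some step could not be carried out, we restart from the beginning.

\paragraph{Case $\mu=1$.}
We use Norton's criterion. Take a nonzero column $v$ of $e$ and a nonzero row $w$ of $e$, and compute $\cA v$ and $w\cA$ by Theorem~\ref{thm:spin}. If $\cA v\ne V$, return $\cA v$. If $w\cA$ does not contain all row vectors, return its annihilator in $V$, which is proper, nonzero and invariant. Otherwise report that the input is irreducible.

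To see that this report is always correct, let $U$ be an invariant subspace. Then $eU\subseteq U$, and $eU$ is a $K$-subspace of the one-dimensional space $eV$. If $eU=eV$, then $v\in U$, and so $U\supseteq\cA v=V$. If $eU=0$, then $w\cA U=wU=weU=0$, and so $U=0$.

\paragraph{Complexity.}
One attempt consists of polylogarithmically many fast computations. It returns an answer with constant probability, and every returned answer is correct. So the expected total time is $\Ot(kn^\omega+n^2\log q)$.
\end{proof}

\begin{thebibliography}{KMOWW13}\small

\bibitem[ASS13]{ASS13} M.~Agrawal, C.~Saha, and N.~Saxena. Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas. In \emph{STOC}, 2013.

\bibitem[Bab91]{Bab91} L.~Babai. Local expansion of vertex-transitive graphs and random generation in finite groups. In \emph{STOC}, 1991.

\bibitem[BFNP24]{BFNP24} J.~van den Brand, S.~Forster, Y.~Nazari, and A.~Polak. On dynamic graph algorithms with predictions. In \emph{SODA}, 2024.

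\bibitem[BNS19]{BNS19} J.~van den Brand, D.~Nanongkai, and T.~Saranurak. Dynamic matrix inverse: Improved algorithms and matching conditional lower bounds. In \emph{FOCS}, 2019.

\bibitem[BS84]{BS84} L.~Babai and E.~Szemer\'edi. On the complexity of matrix group problems I. In \emph{FOCS}, 1984.

\bibitem[CC80]{CC80} A.~Cardon and M.~Crochemore. D\'etermination de la repr\'esentation standard d'une s\'erie reconnaissable. \emph{RAIRO Informatique Th\'eorique}, 14, 1980.

\bibitem[DWZ23]{DWZ23} R.~Duan, H.~Wu, and R.~Zhou. Faster matrix multiplication via asymmetric hashing. In \emph{FOCS}, 2023.

\bibitem[EG00]{EG00} W.~Eberly and M.~Giesbrecht. Efficient decomposition of associative algebras over finite fields. \emph{J. Symbolic Comput.}, 29, 2000.

\bibitem[FGS18]{FGS18} M.~A. Forbes, S.~Ghosh, and N.~Saxena. Towards blackbox identity testing of log-variate circuits. In \emph{ICALP}, 2018.

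\bibitem[FSS14]{FSS14} M.~A. Forbes, R.~Saptharishi, and A.~Shpilka. Hitting sets for multilinear read-once algebraic branching programs, in any order. In \emph{STOC}, 2014.

\bibitem[GG13]{GG13} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, 3rd edition, 2013.

\bibitem[Gie95]{Gie95} M.~Giesbrecht. Nearly optimal algorithms for canonical matrix forms. \emph{SIAM J. Comput.}, 24, 1995.

\bibitem[GS92]{GS92} J.~von zur Gathen and V.~Shoup. Computing Frobenius maps and factoring polynomials. \emph{Comput. Complexity}, 2, 1992.

\bibitem[HR94]{HR94} D.~F. Holt and S.~Rees. Testing modules for irreducibility. \emph{J. Austral. Math. Soc. Ser. A}, 57, 1994.

\bibitem[IL00]{IL00} G.~Ivanyos and K.~Lux. Treating the exceptional cases of the MeatAxe. \emph{Experiment. Math.}, 9, 2000.

\bibitem[IMH82]{IMH82} O.~H. Ibarra, S.~Moran, and R.~Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. \emph{J. Algorithms}, 3, 1982.

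\bibitem[KG85]{KG85} W.~Keller-Gehrig. Fast algorithms for the characteristic polynomial. \emph{Theoret. Comput. Sci.}, 36, 1985.

\bibitem[Kie20]{Kie20} S.~Kiefer. Notes on equivalence and minimization of weighted automata. arXiv:2009.01217, 2020.

\bibitem[KMOWW13]{KMOWW13} S.~Kiefer, A.~S. Murawski, J.~Ouaknine, B.~Wachter, and J.~Worrell. On the complexity of equivalence and minimisation for $\mathbb{Q}$-weighted automata. \emph{Log. Methods Comput. Sci.}, 9, 2013.

\bibitem[NPV24]{NPV24} V.~Neiger, C.~Pernet, and G.~Villard. Computing Krylov iterates in the time of matrix multiplication. In \emph{ISSAC}, 2024.

\bibitem[NS20]{NS20} V.~Neiger and \'E.~Schost. Computing syzygies in finite dimension using fast linear algebra. \emph{J. Complexity}, 60, 2020.

\bibitem[Ope26]{Ope26} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, \url{https://github.com/openai/math}, 2026.

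\bibitem[Par84]{Par84} R.~A. Parker. The computer calculation of modular characters (the Meat-Axe). In \emph{Computational Group Theory}. Academic Press, 1984.

\bibitem[Pie82]{Pie82} R.~S. Pierce. \emph{Associative Algebras}. Springer, 1982.

\bibitem[R\'on90]{Ron90} L.~R\'onyai. Computing the structure of finite algebras. \emph{J. Symbolic Comput.}, 9, 1990.

\bibitem[RR00]{RR00} H.~Radjavi and P.~Rosenthal. \emph{Simultaneous Triangularization}. Springer, 2000.

\bibitem[Sch61]{Sch61} M.~P. Sch\"utzenberger. On the definition of a family of automata. \emph{Information and Control}, 4, 1961.

\bibitem[SM10]{SM10} P.~Sankowski and M.~Mucha. Fast dynamic transitive closure with lookahead. \emph{Algorithmica}, 56, 2010.

\bibitem[Sto01]{Sto01} A.~Storjohann. Deterministic computation of the Frobenius form. In \emph{FOCS}, 2001.

\bibitem[Tze92]{Tze92} W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. \emph{SIAM J. Comput.}, 21, 1992.

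\end{thebibliography}

\end{document}
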